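\documentclass[a4paper,nofootinbib,aps]{revtex4}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\newcommand{\Eref}[1]{Eq.~(\ref{#1})}
\newcommand{\Sref}[1]{Sec.~\ref{#1}}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\proj}[1]{|{#1}\rangle\!\langle{#1}|}

\begin{document}

\title{Pauli Universality of Cluster States Based on Non-Abelian Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the computational power of Brell's finite group cluster states under generalized Pauli measurements, meaning single-qudit measurements in the group element basis and the representation basis. For every non-Abelian finite group we construct a periodic two-dimensional graph on which these two measurements suffice for exact universal quantum computation. For Abelian groups they can be simulated classically on every graph. The construction rests on showing that equations over a non-Abelian group can herald the uniform superposition over any relation on a suitable normal subgroup. We also show that, with unrestricted single-qudit measurements, the square lattice cluster state of every nontrivial finite group is universal, with logical qudits of the full physical dimension.
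\end{abstract}

\maketitle

%------------------------------------------------------------%

\section{Introduction}\label{s:intro}

In measurement-based quantum computation (MBQC), an algorithm is carried out by adaptively measuring the individual particles of a fixed entangled state. The qubit cluster state~\cite{Raussendorf2001} and its qudit versions~\cite{Zhou2003} are universal for this purpose, provided that some of the measurements lie outside the Pauli bases. Pauli measurements alone can be simulated classically, as can stabilizer operations over any finite Abelian group~\cite{Bermejo2014}. Resources that are universal under Pauli measurements have instead been found among the hypergraph states~\cite{Miller2016,Takeuchi2019}.

Brell~\cite{Brell2015} defined a cluster state for every finite group $G$, and related it to the quantum double model of $G$~\cite{Kitaev2003}. The analogues of Pauli $Z$ and $X$ measurements are then measurements in the group element basis and the representation basis. When $G$ is non-Abelian the second of these degrades entanglement by an amount that depends on the outcome, so that even the usual quantum wire fails. Brell left the construction of a computational scheme open. Fechisin, Tantivasadakarn and Albert~\cite{Fechisin2025} later established the symmetry-protected order of the one-dimensional states. They noted that non-unitary byproducts obstruct the direct generalization of the Abelian protocol, and worked out a modified protocol for semidirect products of Abelian groups. To our knowledge, this is the strongest earlier result on MBQC with these states. The states themselves have been extended to Hopf algebras~\cite{Jia2024} and to phases with non-invertible symmetry in two dimensions~\cite{Inamura2026}.

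Non-Abelian groups are known to be a source of universality when multi-qudit operations are available during the computation. Mochon showed this for the anyons of every non-nilpotent group~\cite{Mochon2003,Mochon2004}, and surface codes based on suitably chosen groups provide non-Clifford gates~\cite{Manjunath2026}. In MBQC the entangling gates are fixed in advance and have constant depth, and each qudit is measured only once.

We show that in this setting non-commutativity is necessary and sufficient to go beyond the classical simulation, and that it always gives full universality. Calling the two measurements above \emph{Pauli measurements}, we establish the following for each fixed finite group $G$.
\begin{itemize}
\item[(A)] If $G$ is Abelian, the outcomes of adaptive Pauli measurements on any $G$ cluster state can be sampled classically in polynomial time.
\item[(B)] If $G$ is non-Abelian, there is a $\Z^2$-periodic graph $\Lambda_G$, with finite unit cell and bounded degree, whose cluster state is universal under Pauli measurements. Precisely, take any circuit of $T$ Hadamard, Toffoli and NOT gates on $n$ qubits, with input and readout in the computational basis, and any $0<\eta<1/2$. There is an efficiently computable adaptive pattern of Pauli measurements, on a patch of $\mathrm{poly}(n,T,\log\eta^{-1})$ sites, that reports failure with probability at most $\eta$. Conditioned on not reporting failure, it samples exactly from the output distribution of the circuit.
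\item[(C)] If $G$ is nontrivial and arbitrary single-qudit bases are allowed, the square lattice with any periodic choice of edge directions and orderings is universal. Precisely, fix a finite set of one- and two-qudit gates in dimension $|G|$. The output state of any $T$-gate circuit on $n$ qudits can be produced exactly on $n$ sites of a patch of size $\mathrm{poly}(n,T,\log\eta^{-1})$, up to known single-qudit unitaries, except for a reported failure of probability at most $\eta$.
\end{itemize}
Statement (A) is known~\cite{Bermejo2014}, and we include a short derivation for comparison. Statement (B) is the main result. Its gate set is universal~\cite{Shi2003,Aharonov2003}, so Pauli measurements have the power of BQP for every non-Abelian group, including the nilpotent and the simple ones. From a representation basis measurement we use only the label of the irreducible representation (irrep), so (B) holds for every choice of representation matrices. The unit cell of $\Lambda_G$ is very large, and (C) shows what can be done on the simplest two-dimensional lattice.

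In \Sref{s:equations} we relate Pauli measurements to systems of equations over $G$. \Sref{s:herald} identifies states that these measurements can produce with some nonzero probability. In \Sref{s:compute} we assemble such states into a scalable resource, proving (B), and then treat the square lattice. Consequences and open questions are collected in \Sref{s:discuss}.

%------------------------------------------------------------%

\section{From cluster states to systems of equations}\label{s:equations}

Each qudit has a group element basis $\{\ket{g}:g\in G\}$ and a representation basis
\begin{align}
\ket{\Gamma^{ij}}=\sqrt{\frac{d_\Gamma}{|G|}}\sum_{g\in G}[\Gamma(g)]_{ij}\ket{g},
\end{align}
where $\Gamma$ runs over the unitary irreps and $d_\Gamma$ is the dimension of $\Gamma$. The trivial irrep gives the uniform superposition $\ket{I}$. We write $e$ for the identity of $G$.

The states of Ref.~\cite{Brell2015} are specified by a directed bipartite graph $\Lambda$, with odd sites $\Lambda_o$ and even sites $\Lambda_e$, and an ordering of the edges at each even site. We include these data in the word ``graph''. Odd sites start in $\ket{I}$ and even sites in $\ket{e}$. Each odd site then controls a left or right multiplication on each of its neighbours, according to the direction of the edge. The result is
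\begin{align}
\ket{\mathcal{C}_\Lambda}=|G|^{-|\Lambda_o|/2}\sum_{x\in G^{\Lambda_o}}\ket{x}\bigotimes_{v\in\Lambda_e}\ket{w_v(x)},
\qquad
w_v(x)=(x_{u_1}\cdots x_{u_r})(x_{u'_1}\cdots x_{u'_s})^{-1},\label{e:cluster}
\end{align}
where each neighbour of $v$ occurs once in the word $w_v$. Any family of words of this form, each in distinct variables, defines a graph.

We say that a state of $m$ qudits can be \emph{heralded} if there is a finite graph with $m$ marked odd sites, and a fixed Pauli measurement on each unmarked site, such that some event of nonzero probability leaves the marked sites in that state. The marked sites may also be joined to further even sites. The additional gates commute with the rest of the preparation and with the heralding measurements, so we can regard them as acting afterwards.

Consider a solvable finite system of equations of the forms $x_ax_b=x_c$ and $x_a=g$, with constants $g\in G$. For any list $a_1,\ldots,a_m$ of its variables, we can herald
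\begin{align}
\sum_{\text{solutions }x}\ket{x_{a_1},\ldots,x_{a_m}}\label{e:solutions}
\end{align}
up to normalization. To see this, first give each occurrence of a variable, in an equation or in the list, its own copy $x'$, and add the equation $x'x^{-1}=e$. This does not change the number of solutions with a given output, and now no equation repeats a variable. Introduce an odd site for each variable and mark the output copies. Introduce an even site for each equation, carrying the word $x_ax_bx_c^{-1}$, $x_a$ or $x'x^{-1}$. Measure the even sites in the group element basis and the unmarked odd sites in the representation basis. Accept if all equations are satisfied and all irreps are trivial. Since $\langle I|g\rangle$ does not depend on $g$, every solution contributes the same amplitude, which gives \Eref{e:solutions}.

%------------------------------------------------------------%

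\section{Pauli measurements on generalized cluster states}\label{s:herald}

\subsection{Abelian groups}\label{s:abelian}

For Abelian $G$, the state (\ref{e:cluster}) is the uniform superposition over a subgroup $H\le G^\Lambda$. Let $H^\perp$ be the group of characters of $G^\Lambda$ that are trivial on $H$. Measure a set $A$ of sites in the group element basis, and its complement $B$ in the representation basis. The amplitude of the outcome $(g_A,\chi_B)$ is proportional to
\begin{align}
\sum_{h\in H:\,h_A=g_A}\overline{\chi_B(h_B)}.
\end{align}
This has constant modulus when $g_A$ extends to an element of $H$ and $\chi_B$ is trivial on $\{h_B:(e,h_B)\in H\}$, and vanishes otherwise. By duality of finite Abelian groups, the second condition says that $\chi_B$ extends to an element of $H^\perp$.

We therefore obtain the correct statistics by drawing $h\in H$ and $\chi\in H^\perp$ uniformly and independently, and answering each measurement at $v$ with $h_v$ or $\chi_v$. This covers adaptive strategies too, because the probability of a complete record is that of the fixed pattern with the same bases. To draw $h$ we choose its odd components freely and compute the even ones, and to draw $\chi$ we do the reverse. This proves (A) by means of a local hidden variable model, of the kind known for qubit CSS states~\cite{Delfosse2015}.

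\subsection{Non-Abelian groups}

Solving equations over a non-Abelian group is NP-complete~\cite{Goldmann2002}. This can be understood through the homomorphisms $G^k\to G$ that fix the diagonal~\cite{Larose2006,Larrauri2024}. We use the same maps to obtain exact control of the amplitudes in \Eref{e:solutions}.

\subsubsection{Arbitrary supports}\label{s:supports}

Write $G=G_1\times G_2$, where $G_1$ is non-Abelian and directly indecomposable, and $G_2$ may be trivial. The commutator subgroup
\begin{align}
N=[G_1,G_1]
\end{align}
is a nontrivial normal subgroup of $G$. We claim that \emph{the uniform superposition over any nonempty set $\mathcal{R}\subseteq N^m$ can be heralded.}

Let $f:G^k\to G$ be a homomorphism with $f(g,\ldots,g)=g$ for all $g$. We first show that on $N^k$ it is the projection onto one coordinate. Let $f_i:G\to G$ be the restriction of $f$ to the $i$th factor. The images of different $f_i$ commute, and $y=\prod_jf_j(y)$ for every $y\in G$. Hence
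\begin{align}
y f_i(x)y^{-1}=f_i(y)f_i(x)f_i(y)^{-1}=f_i(yxy^{-1}).\label{e:normal}
\end{align}
With $[x,y]=xyx^{-1}y^{-1}$, this gives
\begin{align}
f_i([x,y])=[f_i(x),y]=[x,f_i(y)].
\end{align}
Taking $x,y\in G_1$ shows that $f_i(N)\subseteq[G,G_1]=N$. For $j\ne i$ we also find
\begin{align}
f_j(f_i([x,y]))=[f_i(x),f_j(y)]=e,\label{e:orthogonal}
\end{align}
so $f_jf_i$ is trivial on $N$. Thus $f_i(z)=\prod_jf_j(f_i(z))=f_i(f_i(z))$ for $z\in N$, and $f_i$ is idempotent on $N$.

Restrict $f_i$ to $G_1$ and compose it with the projection onto $G_1$. The resulting endomorphism of $G_1$ agrees with $f_i$ on $N$, and commutes with all inner automorphisms by \Eref{e:normal}. Fitting's lemma states that such an endomorphism of a finite directly indecomposable group is nilpotent or bijective~\cite{Robinson1996}. An idempotent is trivial if it is nilpotent, and is the identity if it is injective. So on $N$ each $f_i$ is trivial or the identity. At least one is the identity because $\prod_if_i(z)=z$, and at most one is by \Eref{e:orthogonal}. We call this index the \emph{type} of $f$.

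We now use the indicator construction from constraint satisfaction~\cite{Geiger1968,Jeavons1997}. List $\mathcal{R}=\{r^1,\ldots,r^k\}$. Take one variable $x_{\mathbf g}$ for each $\mathbf g\in G^k$, with equations
\begin{align}
x_{\mathbf g}x_{\mathbf h}=x_{\mathbf{gh}},\qquad x_{(g,\ldots,g)}=g.
\end{align}
The solutions are exactly the homomorphisms $f$ considered above. As the $j$th output choose the variable labelled by $(r^1_j,\ldots,r^k_j)\in N^k$. A solution of type $i$ then has output $r^i$. Permuting the factors of $G^k$ shows that every type has the same number of solutions, and this number is nonzero because the coordinate projections are solutions. The state (\ref{e:solutions}) is therefore proportional to $\sum_{r\in\mathcal{R}}\ket{r}$, as claimed.

\subsubsection{Phases}\label{s:phases}

Fix a prime $p$ dividing $|N|$, and partition $N$ into sets $N_a$ of equal size, labelled by $a\in\F_p$. The partition need not respect the group law. The states
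\begin{align}
\ket{a}=|N_a|^{-1/2}\sum_{g\in N_a}\ket{g},\qquad a\in\F_p,
\end{align}
span a $p$-level system inside one site, which we call a qupit. Its state $\ket{+}=p^{-1/2}\sum_a\ket{a}$ is the uniform superposition over $N$.

The Pauli measurements give two exact destructive measurements of a qupit. A group element measurement with outcome in $N_a$ acts as a multiple of $\bra{a}$, and we call this a \emph{readout}. In the representation basis, we record only whether $N\subseteq\ker\Gamma$. The states $\ket{\Gamma^{ij}}$ with this property span the functions constant on cosets of $N$. On states supported in $N$, the projector onto this span is $\proj{+}$. We call the resulting measurement $\{\proj{+},1-\proj{+}\}$ a \emph{test}, and say that it passes on the first outcome.

For a nonempty set $S\subseteq\F_p^m$, a function $q:S\to\F_p$ and a $p$th root of unity $\zeta$, define
\begin{align}
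\ket{S,q;\zeta}=|S|^{-1/2}\sum_{a\in S}\zeta^{q(a)}\ket{a}.\label{e:phase}
\end{align}
By \Sref{s:supports} we can herald the state of $m+1$ qupits
\begin{align}
|S|^{-1/2}\sum_{a\in S}\ket{a}\ket{q(a)}
=p^{-1/2}\sum_{\zeta^p=1}\ket{S,q;\zeta}\otimes\Big(p^{-1/2}\sum_{b\in\F_p}\zeta^{-b}\ket{b}\Big),
\end{align}
since it is a uniform superposition over a subset of $N^{m+1}$. The states in parentheses are orthonormal, and the one with $\zeta=1$ is $\ket{+}$. Test the last qupit and accept if the test fails. This shows that \emph{we can herald $\ket{S,q;\zeta}$, where $\zeta$ is a uniformly random and unknown primitive $p$th root of unity.}

For $p=2$ we simply have $\zeta=-1$. In general we will analyze the protocol for each fixed value of $\zeta$, and ensure that no measurement choice depends on it. Mochon used an unspecified root of unity in a similar way~\cite{Mochon2003}.

\subsubsection{Conjugate measurements}\label{s:conjugate}

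For teleportation we need a complete measurement in the Fourier basis $\ket{\tilde l}=p^{-1/2}\sum_a\zeta^{la}\ket{a}$, where $l\in\F_p$. To obtain it, encode one qupit into $p$ qupits, indexed by $k\in\F_p$, with the isometry
\begin{align}
E\ket{a}=p^{-(p-1)/2}\sum_{y\in\F_p^p:\ \sum_ky_k=a}\zeta^{-\sum_kky_k}\ket{y}.\label{e:encode}
\end{align}
Reading out all $p$ qupits acts as a multiple of $\bra{a}$, with $a=\sum_ky_k$. On the other hand,
\begin{align}
E\ket{\tilde l}=p^{-p/2}\sum_y\zeta^{\sum_k(l-k)y_k}\ket{y}=\bigotimes_{k\in\F_p}\ket{\widetilde{l-k}}.
\end{align}
If we test all $p$ qupits, precisely the one with $k=l$ passes. An encoded qupit can thus be measured with certainty in either the standard or the Fourier basis, and the outcome label is obtained without knowing $\zeta$.

%------------------------------------------------------------%

\section{Computation with generalized cluster states}\label{s:compute}

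The heralding probabilities above are very small, so we can only use them for states of a size independent of the computation. We will choose one such state that can be programmed to perform any operation from a finite list. Copies of it are then connected into a network, in which the computation proceeds by gate teleportation~\cite{Gottesman1999,Verstraete2004}.

\subsection{Programmable cells}\label{s:cells}

Let $\mathcal{M}_k$ be the finite group of operators on $k$ qupits of the form
\begin{align}
\ket{a}\mapsto\zeta^{q(a)}\ket{\pi(a)},\label{e:monomial}
\end{align}
where $\pi$ is any permutation of $\F_p^k$ and $q:\F_p^k\to\F_p$ is any function. Products and inverses can be computed from the labels $(\pi,q)$ alone. This group contains the $p^{2k}$ qupit Pauli operators $\ket{a}\mapsto\zeta^{l\cdot a}\ket{a+b}$. We ignore global phases throughout.

With $\ket{\Phi}=p^{-1/2}\sum_a\ket{a}\ket{a}$, define the \emph{menu} to be the finite list of states
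\begin{align}
\ket{0},\qquad\ket{0}\ket{0},\qquad\ket{+}\ket{+},\qquad(1\otimes W)\ket{\Phi}^{\otimes k}\quad(W\in\mathcal{M}_k,\ k=1,2,3).\label{e:menu}
\end{align}
Their tensor product is a state of the form (\ref{e:phase}) on some number $m$ of qupits. Denote its amplitudes by $\beta(a_1,\ldots,a_m)$.

A cell has $K$ virtual qupits, called ports. These are mapped to an array of qupits $s_{ij}$, with rows $0\le i\le m$ and columns $1\le j\le K$, by
\begin{align}
V\ket{z_1,\ldots,z_K}=p^{-m(K-1)/2}\sum_{s:\ \sum_is_{ij}=z_j\ \forall j}\beta\Big(\sum_js_{1j},\ldots,\sum_js_{mj}\Big)\ket{s}.\label{e:V}
\end{align}
Different $z$ give disjoint supports. Row $0$ is determined by $z$ and the other rows, so each image has norm one. Hence $V$ is an isometry, and a measurement of the array is a measurement of the ports.

To program the cell, select one menu state $\ket{\beta_0}$, occupying rows $i_1,\ldots,i_r$, and any distinct ports $j_1,\ldots,j_r$. Measure the entries $s_{i_tj_t}$ in the Fourier basis, with outcomes $l_t$, and all other entries in the standard basis. Let $b_t$ be the sum of the other entries in row $i_t$, minus the sum of the other entries in column $j_t$. The constraint in \Eref{e:V} makes the full sum of row $i_t$ equal to $z_{j_t}+b_t$. The sums of unselected rows are known, as are the sums $c_j$ of unselected columns. Writing $z'=(z_{j_1},\ldots,z_{j_r})$, we have
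\begin{align}
\bra{\text{outcome}}V\ket{z}=\lambda\,\beta_0(z'+b)\,\zeta^{-l\cdot z'}\prod_{j\text{ unselected}}\delta_{z_j,c_j},\label{e:kraus}
\end{align}
with $\lambda$ independent of $z$. Now vary $l$ and the entries $s_{0j_t}$, keeping all other outcomes fixed. The pair $(b,l)$ takes each value once, while $|\lambda|$ and the $c_j$ do not change. So the unselected ports are measured in the standard basis. Up to independent classical randomness, the selected ports undergo the measurement with Kraus operators
\begin{align}
p^{-r/2}\big(P\ket{\beta_0}\big)^{\mathsf T},\label{e:povm}
\end{align}
where the outcome $P$ ranges over all $p^{2r}$ Pauli operators.

Suppose that some of the selected ports hold data, and the others are halves of pairs $\ket{\Phi}$ shared with neighbouring cells. Contracting \Eref{e:povm} with these pairs gives the following operations.
\begin{itemize}
\item[(i)] The state $(1\otimes W)\ket{\Phi}^{\otimes k}$ sends $k$ data qupits to the chosen neighbours and applies $P_2WP_1$. Here $P_1$ and $P_2$ are known, independent and uniformly random Pauli operators.
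\item[(ii)] The state $\ket{0}\ket{0}$ measures a data qupit in the standard basis and sends on a fresh $\ket{0}$. The state $\ket{+}\ket{+}$ measures it in the Fourier basis and sends on a fresh $\ket{+}$.
\item[(iii)] The state $\ket{0}$ sends a fresh $\ket{0}$ without taking any input.
\end{itemize}
In (ii) and (iii) the fresh qupit carries a known Pauli byproduct.

\subsection{The graph $\Lambda_G$}\label{s:graph}

We place a cell at each point of $\Z^2$, and call the edges of $\Z^2$ bonds. For each of its four bonds, a cell has $Q$ ports, so that $K=4Q$. It also has $Q$ further \emph{calibration ports} per bond, on which $V$ does not act. The constant $Q$ is fixed below.

The \emph{cell state} is defined by starting with one pair $\ket{\Phi}$ for each port of either kind. One half of the pair is the port, and the other half is called its \emph{tip}. We apply $V$ to the $K$ ordinary ports, and then encode every array entry and every calibration port with $E$. By Eqs.~(\ref{e:encode}) and (\ref{e:V}), the result has the form (\ref{e:phase}), with $S$ and $q$ independent of $\zeta$. It can therefore be heralded on a finite graph, in which each tip is a marked odd site.

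Each cell of $\Lambda_G$ contains $J$ disjoint copies of this finite graph. Across each bond we match the ports of the two cells, ordinary with ordinary and calibration with calibration. For a matched pair, let $x_1,\ldots,x_J$ and $x'_1,\ldots,x'_J$ be the corresponding tips in the two cells. We add one new odd site $h$, and one even site with the word
\begin{align}
w=(x_1\cdots x_J\,h)(x'_1\cdots x'_J)^{-1}.\label{e:link}
\end{align}
We call this a \emph{link}. This completes the definition of $\Lambda_G$. Attempting many unreliable links in parallel is a device from optical cluster state preparation~\cite{Nielsen2004,Duan2005}. The purpose of the word (\ref{e:link}) is to connect whichever copies succeed, with a probability that does not decrease with $J$.

The protocol begins with the heralding measurements in every copy. A cell is \emph{alive} if some copy succeeds, in which case we select the first such copy. Links touching a cell that is not alive are discarded together with their tips, as are tips facing out of the patch.

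On each remaining link, we measure $h$ and the tips of all unselected copies in the group element basis. These measurements commute with the gates that the sites control. In terms of the two selected tips $x$ and $x'$, the word becomes
\begin{align}
w=g_1\,x\,(g_2hg_2'^{-1})\,x'^{-1}g_1'^{-1}
\end{align}
with known $g_1,g_2,g_1',g_2'$. Since $h$ is uniform, the bracket equals $e$ with probability $1/|G|$. Next we measure the even site in the group element basis, and both selected tips in the representation basis. The link \emph{succeeds} if the bracket is $e$, the even site gives $g_1g_1'^{-1}$, and both irreps are trivial. The last two conditions apply $|G|^{-1}\sum_g\bra{g}\bra{g}$ to the tips, which on qupits is
\begin{align}
\frac{1}{|G|}\sum_{a\in\F_p}\bra{a}\bra{a}=\frac{\sqrt p}{|G|}\bra{\Phi}.
\end{align}
Each selected tip is maximally entangled with its own port. Given the alive cells, links between them therefore succeed independently with probability $1/(p|G|^3)$. A successful link leaves its two ports in the state $\ket{\Phi}$. A failed link leaves its two ports in a state uncorrelated with all other ports, and we never select them. By \Eref{e:kraus} they have no effect on the data.

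Each alive cell $u$ has its own root of unity $\zeta_u$. On every successful calibration link between cells $u$ and $v$, we measure both ports in their Fourier bases. The outcomes $(l,l')$ have amplitude proportional to $\sum_a\zeta_u^{-la}\zeta_v^{-l'a}$. Thus $l$ is uniform and $\zeta_u^l\zeta_v^{l'}=1$. Whenever $l\ne0$, this expresses $\zeta_v$ as a known power of $\zeta_u$.

Call a bond \emph{open} if both cells are alive, at least three ordinary links succeed, and some calibration link succeeds with $l\ne0$. Otherwise it is closed. Set $\delta=6^{-4}/3$. First choose $Q$ so that a bond between alive cells is closed with probability at most $\delta$. This fixes the cell state. Then choose $J$ so that a cell is alive with probability at least $1-\delta$. Both constants depend only on $G$.

Each bond is now closed with probability at most $3\delta=6^{-4}$, and bonds with no endpoints in common are mutually independent. Within a cluster of open bonds, all the $\zeta_u$ are known powers of one root $\zeta$. The set of operators (\ref{e:monomial}) is the same for every primitive root, so the controller can convert all labels and outcomes to this common $\zeta$.

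\subsection{Wires}\label{s:wires}

We route around the closed bonds by a block argument of the kind used in Ref.~\cite{Kieling2007}. The bonds of $\Z^2$ split into four matchings. Any $\ell$ bonds thus include at least $\ell/4$ independent ones, and are all closed with probability at most $6^{-\ell}$.

Suppose a rectangle of $2\ell\times\ell$ cells has no open crossing in its long direction. By planar duality~\cite{Grimmett1999}, a self-avoiding dual path then crosses it in the short direction and meets only closed bonds. This path meets at least $\ell$ bonds, and there are at most $2\ell\,3^{\ell}$ choices for the first $\ell$ of them. Therefore
\begin{align}
\Pr[\text{no long crossing}]\le2\ell\,2^{-\ell}.
\end{align}
Divide the patch into $\ell\times\ell$ blocks, forming $n'\ge2$ rows and $2D+1$ columns. Taking $\ell=O(\log(n'D/\eta))$, every union of two adjacent blocks has a long crossing, except with probability at most $\eta/2$. If one does not, we report failure.

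In each row of blocks, follow the horizontal crossing of columns $1,2$, then that of columns $2,3$, and so on. We pass from each to the next along a vertical crossing of their common block. Erasing the loops of this walk gives a self-avoiding path across the row, which we call a \emph{wire}. The $j$th piece of the walk lies in columns $j$ and $j+1$, and loop erasure preserves order. So along a wire, every cell in column $j$ comes before every cell in column $j+2$.

In each column, a vertical crossing of two adjacent blocks meets the wires of both rows. It contains a path joining these wires whose interior avoids both, and we call this a \emph{bridge}. In particular, all wires lie in one cluster of open bonds.

We start each wire with a qupit using (iii), and move data along open bonds using (i) with $W=1$. This introduces only known Pauli byproducts, and a bond can carry up to three qupits. In each of the $D$ even-numbered columns we take one \emph{step}. A step either performs (i) or (ii) at one cell of one wire, or transfers qupits between adjacent wires along one bridge. We then advance all wires through their last cells in that column, and choose the next step. The ordering property guarantees that the cells needed for the next step are still unmeasured. Each cell is programmed at most once, after all of its inputs have arrived.

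\subsection{Logical gates}\label{s:gates}

Any three qupits can be brought onto one wire, and later returned, in $O(n')$ steps. Suppose that $k\le3$ qupits on a wire carry a known byproduct $F\in\mathcal{M}_k$, and that we wish to apply $U\in\mathcal{M}_k$. Operation (i) with $W=UF^{-1}$ applies $U$ and leaves the byproduct
\begin{align}
F'=P_2WP_1W^{-1}\in\mathcal{M}_k.
\end{align}
With probability $p^{-2k}$ we have $P_1=1$, and then $F'$ is a Pauli operator. Otherwise we repeat with $U=1$ until this happens, as in Nielsen's measurement-only scheme~\cite{Nielsen2003}. Pauli byproducts only relabel the outcomes in (ii).

We can thus prepare $\ket{0}$ and $\ket{+}$, apply any permutation of the basis states of three qupits, and measure in the standard and Fourier bases. Similar operations are known to be universal~\cite{Mochon2003}. We give an exact reduction that does not depend on $\zeta$.

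Store each qubit in levels $0$ and $1$ of a qupit. The NOT gate $X$, CNOT, SWAP and Toffoli extend to permutations, so only the Hadamard gate remains. Write $\ket{\pm_2}=(\ket{0}\pm\ket{1})/\sqrt2$. A permutation takes $\ket{+}\ket{0}$ to $p^{-1/2}\sum_a\ket{a}\ket{\delta_{a,0}}$. A Fourier measurement of the first qupit with outcome $l\ne0$ then leaves
\begin{align}
\frac1p\Big(\ket{1}+\sum_{a\ne0}\zeta^{-la}\ket{0}\Big)=\frac1p\big(\ket{1}-\ket{0}\big).
\end{align}
This prepares $\ket{-_2}$ with probability $2(p-1)/p^2$, and we repeat until it succeeds. A CNOT between two copies of $\ket{-_2}$ turns the control into $\ket{+_2}$. A Toffoli gate with target $\ket{-_2}$ applies CPHASE to its controls.

To measure $X$ on a qubit, apply a CNOT onto it from an ancilla in $\ket{\pm_2}$, and measure the ancilla in the Fourier basis. The Kraus operators on the qubit are
\begin{align}
\frac{1\pm\zeta^{-l}X}{\sqrt{2p}},\qquad l\in\F_p.
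\end{align}
All of them commute with $X$, and for $l=0$ they equal $\sqrt{2/p}\,\proj{\pm_2}$. One trial with each sign therefore yields an outcome $l=0$ with total probability $2/p$, whatever the state. We repeat such pairs of trials until this occurs. The product of all the Kraus operators is then a multiple of a known projector $\proj{\pm_2}$.

Finally, apply CPHASE between a data qubit $\ket{\psi}$ and an ancilla $\ket{+_2}$, and measure $X$ on the data qubit. The ancilla is left in $H\ket{\psi}$ or $XH\ket{\psi}$ according to the outcome, where $H$ is the Hadamard gate. A NOT corrects the second case. Ancillas are reset by (ii), so $n'=n+O(1)$ wires suffice.

In every repetition above, an attempt succeeds with probability at least some constant $c>0$, and the repetitions are nested at most three deep. We report failure if any of them exceeds $M$ attempts. There are then $O(TM^2)$ repetition loops, so this has probability $O(TM^2e^{-cM})$. That is at most $\eta/2$ for some $M=O(\log(T/\eta))$, and $D=O(nTM^3)$ steps suffice. All paths and byproducts can be computed in polynomial time.

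For every value of the roots $\zeta_u$, and every record without a reported failure, the data end in exactly the output state of the circuit, up to a known Pauli operator. The final standard basis measurements therefore have exactly the required distribution. Every physical operation was a Pauli measurement on a single site of $\ket{\mathcal{C}_{\Lambda_G}}$, so this proves (B).

\subsection{The square lattice}\label{s:square}

We now allow arbitrary single-qudit bases, and let $G$ be any group of order $d\ge2$. We will keep the byproducts in a finite group and remove them by a random walk. This is the method of Ref.~\cite{Gross2007}, whose techniques Brell suggested for this purpose. Fix a numbering of $G$ by $\Z_d$, and call the associated discrete Fourier basis the \emph{flat basis}.

In this subsection the wires are the lattice rows at heights $3,6,\ldots,3n$. By default we measure as follows.
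\begin{itemize}
\item Odd sites off the wires are measured in the group element basis, and so become known constants.
\item An even site off the wires then holds a known bijective function of one wire variable $x$. We measure it in the flat basis, relabelled by this bijection. Odd sites on the wires are also measured in the flat basis. Each such outcome $k$ multiplies the amplitude by $d^{-1/2}e^{-2\pi ikx/d}$.
\item An even site on a wire holds a word that is bijective in each of its two wire neighbours $x$ and $x'$. We measure it in the group element basis. The outcome $g$ gives a permutation matrix $\Pi_g$ taking $x$ to $x'$, and $\sum_g\Pi_g=d\proj{I}$.
\end{itemize}
An even site at the end of a wire is treated like one off the wires. The last odd site of each wire is left unmeasured, and holds the output.

Divide each wire, after its first odd site, into segments of a fixed length. The segments of different wires are aligned to within one column. Under the default pattern a segment applies a known monomial matrix whose nonzero entries are $d$th roots of unity, and these matrices form a finite group. We take the length to be at least $12$, and a multiple of the lattice period times the exponent of this group. The identity is then a possible segment operator, as one sees by repeating the same outcomes in every period.

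We use three modifications of a segment. First, let $R(\theta)=\exp(i\theta\proj{I})$, and measure the first even site with bras $\bra{g}R(\theta)$. This replaces $\Pi_g$ by
\begin{align}
\Pi_g+\frac{e^{i\theta}-1}{d}\sum_{g'}\Pi_{g'}=\Pi_gR(\theta),
\end{align}
so the segment applies $R(\theta)$ followed by its usual operator. Second, for any diagonal unitary $\Delta$, we can absorb the diagonal matrix $\Pi_g\Delta\Pi_g^{-1}$ into the basis of the first odd site. The segment then applies $\Delta$ followed by its usual operator.

Third, we can couple wires $i$ and $i+1$. Choose an odd site $(c,3i)$ in the middle of the segment, with variable $x$. Measure $(c,3i+1)$ in the group element basis, and measure $(c,3i+2)$ and $(c\pm1,3i+2)$ in the flat basis. The variable at $(c,3i+2)$ becomes a bijective function of $x$. The even site $(c,3i+3)$ then takes its incoming wire variable $y$ to a value $y'(x,y)$ that is bijective in each argument. The flat measurements contribute only phases that are $d$th roots of unity. The coupled segment thus applies a monomial unitary on two qudits, and it entangles $\ket{I}$ with any group element state.

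Under any adaptive use of these modifications, each complete record gives a product of unitaries acting on $\ket{I}^{\otimes n}$. The prefactor is $d^{-|\Lambda_o|/2}$ times $d^{-1/2}$ for each flat measurement, and the number of these is unchanged by a coupling. All records are therefore equally likely, so the outcomes are independent and uniform. Different segments depend on disjoint sets of outcomes.

Consequently the byproduct on wire $i$ performs a random walk on the finite group $\mathcal{H}_i$ generated by the default segment operators. Such a walk reaches any given element, from any starting point, within a bounded number of steps with probability bounded below. We wait until the byproduct is the identity, and then apply $R(\theta)$ or $\Delta$. For $g\ne h$,
\begin{align}
\big[\proj{g},[\proj{h},\proj{I}]\big]=-\frac1d\big(\ket{g}\bra{h}+\ket{h}\bra{g}\big).
\end{align}
The generators of these gates thus generate the Lie algebra of $U(d)$, and every single-qudit unitary is a finite product of the gates. In particular we can initialize the wires, each of which starts in one of finitely many known states.

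For an entangling gate, fix one possible operator $B$ of a coupled segment. In each segment, toss a fair coin to decide whether to couple the two wires. The joint operator performs a random walk on a finite group containing $B$. This group also contains $\mathcal{H}_i\otimes\mathcal{H}_{i+1}$, because uncoupled wires are independent and either may apply the identity. Starting from the current byproducts, we wait until the accumulated operator is $B$. We have then applied $B$ with no byproduct.

A two-qudit unitary that entangles some product state generates $U(d^2)$ together with the single-qudit unitaries~\cite{Brylinski2002}, and $B^{-1}$ is a power of $B$. So SWAP and each gate of our fixed set is a finite product of available gates. By periodicity there are only finitely many kinds of wire and of adjacent pair, so all constants are uniform. A circuit requires $O(nT)$ waiting periods. Cutting each off after $O(\log(nT/\eta))$ segments gives total failure probability at most $\eta$, which proves (C).

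%------------------------------------------------------------%

\section{Discussion}\label{s:discuss}

\subsection{Applications}

The computational separation between (A) and (B) is strict if $\mathrm{BPP}\ne\mathrm{BQP}$. There is also an unconditional version: Pauli measurements on all $G$ cluster states admit local hidden variable models if and only if $G$ is Abelian. One direction was shown in \Sref{s:abelian}. For the other we follow Hardy~\cite{Hardy1993}, and herald the two-qupit state
\begin{align}
\sum_{(a,b)\ne(0,0)}\ket{a}\ket{b}=p\ket{+}\ket{+}-\ket{0}\ket{0}.
\end{align}
A nonzero readout on either qupit leaves the other in $\ket{+}$. In a local model, failure of both tests would therefore force both readouts to be $0$, which never occurs. Yet both tests fail with nonzero probability. A local model for the cluster state would remain local after conditioning on the heralding event, so none exists.

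Statement (C) also gives a way to obtain quantum double states from the square lattice cluster state without the projections used in Ref.~\cite{Brell2015}. These ground states have polynomial-size circuits over a finite gate set~\cite{Aguado2008}, so single-qudit measurements produce them for every $G$, up to known single-qudit unitaries. The price is a polynomially larger lattice and many rounds of measurement.

\subsection{Extensions}

We have made no attempt to keep the unit cell of $\Lambda_G$ small. The construction in \Sref{s:supports} uses $|G|^{|\mathcal{R}|}$ variables, so (B) is a statement about computational power and is not a practical architecture. For particular groups, much smaller systems of equations may suffice. We do not know for which groups the square lattice itself is universal under Pauli measurements.

Our analysis also assumes perfect states and measurements. Whether the non-Abelian structure can provide a universal and topologically protected scheme, as proposed in Ref.~\cite{Brell2015}, is not settled by these results.

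\subsection{Broader implications}

The loss of the standard quantum wire makes non-Abelian cluster states appear to be weaker resources than Abelian ones. We have found that the wire can always be restored by an encoding of constant size, after which the group law supplies the non-Clifford resource. It is natural to ask whether the same holds for cluster states of Hopf algebras~\cite{Jia2024}, with Pauli universality whenever the algebra fails to be commutative or fails to be cocommutative.

%------------------------------------------------------------%

\end{document}
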